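# The Higgs Portal and a Universal Floor for Associated Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops of gauge singlet scalars can make the electroweak phase transition strongly first order while leaving few traces at colliders. Scans of individual models indicate that $\sigma(e^+e^-\to Zh)$ then falls by several per mille. We prove a bound of this kind for any number of singlets, using the daisy-resummed one-loop potential with the full thermal functions. For unmixed singlets heavier than $m_h/2$ with portal couplings up to $4\pi$, a strong one-step transition requires a fractional reduction larger than
$$\frac{\sqrt{12m_t^4-6m_W^4-3m_Z^4}}{48\pi^2v^2}\simeq0.35\%.$$
This constant is optimal for the zero-momentum Higgs wave function correction, and optimal to within about 3% of its value for the cross section. With arbitrary mixing among the singlets and a corresponding limit on the coupling matrix, the same bound holds for $v_c/T_c\ge2$, and a bound of $0.19\%$ holds for $v_c/T_c\ge1$.

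## 1 Introduction

The Standard Model (SM) does not account for the cosmic baryon asymmetry. Electroweak baryogenesis could do so with new particles within experimental reach, provided that they induce a strong first order electroweak phase transition (SFOEWPT). It is then natural to ask how precisely the Higgs boson must be studied before such a transition can be excluded.

Gauge singlet scalars that act only through loops are among the hardest cases. They do not mix with the Higgs boson, and they carry neither color nor charge. They do renormalize the Higgs field and thereby reduce $\sigma(e^+e^-\to Zh)$ [1]. The survey of Ref. [2] quotes a reduction of more than 0.4% for a loop-induced SFOEWPT, based on the scan of one complex singlet by Katz and Perelstein [3]. Curtin, Meade and Yu studied the real singlet as a step toward a "no-lose" theorem [4]. They noted that further singlets might weaken the signatures while preserving the transition. Indeed, a second species can strengthen the transition for either sign of its coupling [5], and the leading loop corrections to the Higgs self-coupling can cancel between species.

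Other work has treated hidden sectors with $N$ degenerate scalars [6], broad classes of non-decoupling multiplets [7, 8], and two-loop electroweak precision observables [9]. General estimates of the required masses and couplings appear in Ref. [10]. The conclusions about the transition rest on scans of specified models or on approximate arguments. We know of no lower bound that holds uniformly in the number of scalars and their spectrum.

In what follows we obtain:

- a floor of 0.35% for any number of unmixed singlets (Section 3.2);
- its extension to mass and coupling matrices that do not commute (Section 3.3);
- a family of models showing that the constant is optimal (Section 3.4).

These are exact statements about the one-loop potential of the type used in Refs. [3, 4]. Higher order corrections are not included, and we return to them in Section 4.

## 2 Theoretical Scenarios

Consider $N$ real singlets $S$, odd under a $Z_2$ symmetry, with
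$$V\supset\tfrac12S^T\left(A+2H^\dagger H\,Y\right)S+\mathcal O(S^4).\tag{1}$$
Here $A$ and $Y$ are real symmetric matrices. For one singlet, $Y=a_2/2$ in the notation of Ref. [2].

We take $(v,m_h,m_t,m_W,m_Z)=(246,125,173,80.4,91.2)$ GeV and use units with $v=1$. For a Higgs background $\varphi$, define $x=\varphi^2$ and $u=1-x$. Primes on the potential denote $x$ derivatives. The singlet mass-squared matrix is
$$\mathcal M(x)=A+xY,$$
and the eigenvalues $M_i^2$ of $\mathcal M(1)$ are the physical squared masses.

### 2.1 Loop effects

As in Ref. [3], the effective potential $V(x,T)$ contains the tree-level term and the one-loop vacuum and thermal contributions of $t$, $W$, $Z$ and the singlets. Higgs and Goldstone loops are added in Section 3.5. Counterterms cancel the $T=0$ loop contributions to $V'$ and $V''$ at $x=1$, so that $V''(1,0)=\lambda/2$ with $\lambda=m_h^2/2$.

Daisy resummation adds a field-independent thermal mass matrix $\Pi$ either to the Matsubara zero mode (Arnold–Espinosa scheme [11]) or to all modes (Parwani scheme [12]). We allow both. Our assumptions are:

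- **(A1)** All $M_i>m_h/2$, so the Higgs boson has no new decays.
- **(A2)** At the critical temperature $T_c$, one has $0\le\Pi\le\pi^2T_c^2$ and $A+\Pi\ge0$. The singlets are thus not tachyonic in the symmetric phase.
- **(A3)** At $T_c$ the potential has degenerate minima at $\varphi=0$ and $\varphi=v_c\le v$, with $\xi\equiv v_c/T_c\ge1$.

Before resummation, a boson with $m^2(x)=M^2-uy$ contributes
$$32\pi^2V''=y^2\left[\ln\frac{m^2(x)}{M^2}-\Theta_B\big(m^2(x)\big)\right].\tag{2}$$
For a fermionic degree of freedom, the logarithm changes sign and $\Theta_B\to\Theta_F$. The thermal functions are
$$\Theta_{B,F}(s)=4\int_0^\infty\frac{dk}{E}\,\frac1{e^{E/T}\mp1},\qquad E^2=k^2+s .$$
Both increase with $T$ and decrease with $s$. Since $t^2/(e^t-1)<0.65$ for $t>0$ and $\int_0^\infty dk/E^3=1/s$,
$$\Theta_B(s)\le\frac{2.6\,T^2}{s}.\tag{3}$$
Direct integration also gives $\int_0^\infty\Theta_B\,ds=4\pi^2T^2/3$.

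We will use the exact Matsubara representation [13]
$$\Theta_B(s)=\frac{2\pi T}{\sqrt s}-\ln\frac{a_BT^2}{s}-R(s),\qquad R(s)=2\sum_{n\ge1}\left[\frac1n-\Big(n^2+\frac{s}{4\pi^2T^2}\Big)^{-1/2}\right],\tag{4}$$
where $a_B=16\pi^2e^{-2\gamma_E}$. The first term is the zero mode. The function $R$ is increasing and concave for $s>-4\pi^2T^2$, with $R(0)=0$ and $R(-\pi^2T^2)>-0.37$.

The identity $\Theta_F|_T=\Theta_B|_T-2\Theta_B|_{T/2}$ gives the analogous sum over half-integers $\nu$. Using $1/\nu-(\nu^2+c)^{-1/2}\le c/(2\nu^3)$, one finds
$$\Theta_F(s)\le\ln\frac{a_BT^2}{16s}+0.2132\,\frac{s}{T^2}.\tag{5}$$

Finally, a bosonic mode of frequency $\omega_n$ and momentum $k$ contributes to $V''$ the amount
$$-\tfrac12{\rm Tr}(YGYG),\qquad G=\left(\omega_n^2+k^2+\mathcal M(x)+\Pi_n\right)^{-1},\tag{6}$$
where $\Pi_n$ is $\Pi$ or $0$ according to the scheme. The trace ${\rm Tr}(YG_1YG_2)$ increases with each positive matrix $G_i$, whatever the signs of the eigenvalues of $Y$. Hence, when $\mathcal M(x)\ge0$, omitting $\Pi$ can only lower $V''$. This applies in particular to the Debye masses of the gauge bosons.

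### 2.2 A sum rule at the critical temperature

Let $x_c=v_c^2$ and define the average $\langle f\rangle=2x_c^{-2}\int_0^{x_c}xf(x)\,dx$. Then
$$\langle x\rangle=\tfrac23x_c,\qquad\langle x^{-1/2}\rangle=\frac{4}{3\sqrt{x_c}},\qquad\langle x^{-1}\rangle=\frac2{x_c},\qquad L\equiv\langle-\ln x\rangle=\tfrac12-\ln x_c\ge\tfrac12 .$$
Assumption (A3) implies
$$\int_0^{x_c}xV''\,dx=x_cV'(x_c)-V(x_c)+V(0)=0 .\tag{7}$$
Terms linear in $x$, including the Higgs thermal mass, drop out of this relation. We therefore never need to solve for $T_c$.

Write the singlet contribution to $32\pi^2V''$ as $-b(x)$. The function $b$ measures the reduction of the effective quartic coupling, an effect long known to strengthen the transition [14]. Equations (2) and (7) give
$$\langle b\rangle\ge16\pi^2\lambda+\zeta_*^2L-\left\langle12m_t^4\Theta_F(m_t^2x)+6m_W^4\Theta_B(m_W^2x)+3m_Z^4\Theta_B(m_Z^2x)\right\rangle,$$
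where
$$\zeta_*\equiv\sqrt{12m_t^4-6m_W^4-3m_Z^4}=1.6763 .$$
From Eqs. (4) and (5),
$$\begin{aligned}\langle\Theta_B(m^2x)\rangle&\le\frac{8\pi}{3m\xi}-\ln\frac{a_B}{m^2\xi^2}-\frac12,\\ \langle\Theta_F(m^2x)\rangle&\le\ln\frac{a_B}{16m^2\xi^2}+\frac12+0.1422\,m^2\xi^2 .\end{aligned}\tag{8}$$
The $(t,W,Z)$ terms are thus at most $(7.072,\,1.300,\,0.919)$ at $\xi=1$ and $(3.623,\,0.518,\,0.357)$ at $\xi=2$. The exact terms decrease with $\xi$ at fixed $x_c$. Since $16\pi^2\lambda=20.386$, a SFOEWPT requires
$$\langle b\rangle>\zeta_*^2L+\begin{cases}11.09,&\xi\ge1,\\15.88,&\xi\ge2.\end{cases}\tag{9}$$

## 3 Signatures and Benchmarks

### 3.1 Associated production

At one loop, the singlets affect $e^+e^-\to Zh$ only through the Higgs wave function [1]. With $Y$ written in the mass basis,
$$z\equiv-\frac{\delta\sigma_{Zh}}{\sigma_{Zh}}=\frac1{8\pi^2}\sum_{ij}Y_{ij}^2\int_0^1\frac{t(1-t)\,dt}{tM_i^2+(1-t)M_j^2-t(1-t)m_h^2}.$$
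By (A1) every term is positive. Dropping $m_h^2$ gives the zero-momentum correction, which is smaller:
$$z\ge\frac{\zeta}{48\pi^2},\qquad\zeta\equiv\sum_{ij}Y_{ij}^2\,W(M_i^2,M_j^2),\qquad W(a,a')=\int_0^1\frac{6t(1-t)\,dt}{ta+(1-t)a'}.\tag{10}$$
For unmixed singlets, $\zeta=\sum_ky_k^2/M_k^2$. Under (A1)–(A3), the following statements hold for every $N$.

**Theorem 1 (unmixed singlets).** *If $A$, $Y$ and $\Pi$ are diagonal and all $y_k\le2\pi$, then $\zeta>\zeta_*$, and hence $z>0.353\%$. The couplings and bare squared masses may have either sign.*

**Theorem 2 (mixed singlets).** *Let $A$, $Y$ and $\Pi$ be general, with ${\rm Tr}\,Y^2\le4\pi^2$. In the Arnold–Espinosa scheme, assume also $A\ge0$. Then $\zeta>0.92$, and hence $z>0.19\%$. If $\xi\ge2$, then $\zeta>\zeta_*$.*

The constant $\zeta_*$ cannot be increased.

**Theorem 3 (optimality).** *For any $\epsilon>0$ and $\xi_0\ge1$, some model satisfies the hypotheses of both theorems with $\xi\ge\xi_0$ and $\zeta<\zeta_*+\epsilon$.*

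For one singlet, the limit $y\le2\pi$ corresponds to $a_2\le4\pi$. It includes the range $y\lesssim5$–$6$ in which Ref. [4] found the one-loop analysis reliable.

### 3.2 Unmixed singlets

Suppose that $\zeta\le\zeta_0$ for some $\zeta_0\in[1.6,\zeta_*]$. We bound $\langle b\rangle$ from above and compare with Eq. (9).

**Thermal masses.** By Eqs. (2) and (4), species $k$ contributes
$$b_k=y_k^2\left[\ln\frac{M_k^2}{a_BT^2}-R(A_k+y_kx+\eta\Pi_k)+\frac{2\pi T}{\sqrt{A_k+y_kx+\Pi_k}}\right],$$
with $\eta=0$ in the Arnold–Espinosa scheme and $\eta=1$ in the Parwani scheme. If $A_k\ge0$, setting $\Pi_k=0$ can only increase $b_k$.

If $A_k<0$, then $0<M_k^2<y_k$. By (A2), the last term in brackets is at most $2\pi T/\sqrt{y_kx}$. Also, by (A2) and concavity,
$$R(A_k+y_kx+\eta\Pi_k)\ge R(y_kx-\pi^2T^2)\ge R(y_kx)-0.37 .$$
Replacing this species by one with the same $y_k$ and $A_k=\Pi_k=0$ therefore lowers $b_k$ by at most $0.37y_k^2$. The replacement also lowers its contribution to $\zeta$ from $y_k^2/M_k^2$ to $y_k$. The replaced species thus obey $\sum y_k^2\le(\sum y_k)^2\le\zeta_0^2$.

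At a total cost of $0.37\zeta_0^2$ in $\langle b\rangle$, we may now take $\Pi=0$ and $A\ge0$.

**One species.** Let $r=y_k/M_k^2\le1$ and $\zeta_k=y_k^2/M_k^2$. Equations (2) and (3) give
$$\frac{\langle b_k\rangle}{\zeta_k}\le\left\langle-M_k^2\ln(1-ur)+\frac{2.6\,T_c^2}{1-ur}\right\rangle.\tag{11}$$
Define $r_0=\zeta_0/2\pi<0.267$ and
$$F(r)=\left\langle-\frac{\zeta_0}{r^2}\ln(1-ur)+\frac{2.6\,T_c^2}{1-ur}\right\rangle.$$
The expansion of $F$ in the powers $r^{-1},r^0,r^1,\dots$ has positive coefficients, so $F$ is convex on $(0,1]$. There are three cases:

- For $r\le0$, the right side of Eq. (11) is at most $2.6T_c^2\le2.6$.
- For $0<r\le r_0$, we use $M_k^2=y_k/r\le2\pi/r$. Since $-\ln(1-ur)/r$ increases with $r$, the right side is at most $F(r_0)$.
- For $r_0\le r\le1$, we use $M_k^2=\zeta_k/r^2\le\zeta_0/r^2$. The right side is at most $F(r)\le\max\{F(r_0),F(1)\}$.

Because $T_c^2\le x_c$, we have $F(1)\le\zeta_0L+5.2$. At the other endpoint, $-\ln(1-ur_0)\le-u\ln(1-r_0)$ gives
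$$F(r_0)\le7.31\left(1-\tfrac23x_c\right)+3.55\,x_c\le7.31-1.32\,x_c\le5.33+1.32\,L ,$$
where the last step uses $x_c=e^{1/2-L}\ge\frac32-L$. For $\zeta_0\ge1.6$ and $L\ge\frac12$, this is also below $\zeta_0L+5.2$.

**The sum.** Every species therefore obeys $\langle b_k\rangle\le\zeta_k(\zeta_0L+5.2)$. Summing, and restoring the cost of the thermal masses,
$$\langle b\rangle\le\zeta_0^2L+5.2\,\zeta_0+0.37\,\zeta_0^2 .\tag{12}$$
For $\zeta_0=\zeta_*$ this is less than $\zeta_*^2L+9.76$, which contradicts Eq. (9). Theorem 1 follows. ∎

### 3.3 Mixed singlets

When $A$ and $Y$ do not commute, the mass eigenstates rotate with $\varphi$, and $b$ is no longer a sum over species. For a positive matrix $X$ with eigenvalues $a_i$, write $Y$ in the eigenbasis of $X$ and define
$$Q_X[g]=\sum_{ij}Y_{ij}^2\int_0^1g\big(ta_i+(1-t)a_j\big)\,dt,\qquad\zeta[X]=\sum_{ij}Y_{ij}^2\,W(a_i,a_j).$$
Second order perturbation theory gives $\partial_x^2\,{\rm Tr}f(\mathcal M)=Q_{\mathcal M}[f'']$. Without resummation, therefore,
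$$b=b_{\rm vac}+b_{\rm th},\qquad b_{\rm vac}=Q_{\mathcal M(1)}[\ln]-Q_{\mathcal M(x)}[\ln],\qquad b_{\rm th}=Q_{\mathcal M(x)}[\Theta_B].$$

Both $Q_X$ and $\zeta[X]$ are integrals of expectation values, in the vector $Y$, of functions of $tX\otimes1+(1-t)1\otimes X$. The logarithm is operator increasing and the inverse is operator decreasing [15]. Thus $Q_X[\ln]$ increases with $X$, while $\zeta[X]$ decreases.

It follows that, in the Parwani scheme, absorbing $\Pi$ into $A$ can only increase $b$ and decrease $\zeta$. In the Arnold–Espinosa scheme with $A\ge0$, Eq. (6) allows us to omit $\Pi$. We may again take $\Pi=0$ and $A\ge0$. Suppose that $\zeta\le\zeta_0\le\zeta_*$.

**Thermal part.** Let $\bar\Theta$ be the mean of $\Theta_B$ over $[a,a']$, and let $q=a/a'\le1$. We claim that
$$\bar\Theta\le4.61\,T^2\,W(a,a').\tag{13}$$
Integration gives $a'W=3(1-q^2+2q\ln q)/(1-q)^3$. This decreases with $q$ and exceeds $2.856$ at $q=1/150$.

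For $q\le1/150$, we bound $\bar\Theta$ by the mean over $[0,a']$, which is at most $4\pi^2T^2/(3a')$. This proves Eq. (13) in that range.

For $q\ge1/150$, Eq. (3) gives $\bar\Theta\le2.6T^2U$, with $U=\ln(a'/a)/(a'-a)$. In terms of $\delta=(1-q)/(1+q)$,
$$U=\frac2{a+a'}\sum_{n\ge0}\frac{\delta^{2n}}{2n+1},\qquad W=\frac2{a+a'}\sum_{n\ge0}\frac{3\,\delta^{2n}}{(2n+1)(2n+3)}.\tag{14}$$
The ratio of the coefficients increases with $n$, so $U/W$ increases with $\delta$. Its maximum in this range is at $q=1/150$, where $2.6\,U/W<4.60$. This completes the proof of Eq. (13).

Since $\mathcal M(x)=x\mathcal M(1)+uA\ge x\mathcal M(1)$, we have $\zeta[\mathcal M(x)]\le\zeta_0/x$. Therefore
$$\langle b_{\rm th}\rangle\le9.22\,\zeta_0/\xi^2 .\tag{15}$$

**Vacuum part.** Let $k_a(s)$ be the eigenvalues of $(s+\mathcal M(1))^{-1/2}\,Y\,(s+\mathcal M(1))^{-1/2}$. They are less than one for $s>0$, because $A\ge0$. Integrating Eq. (6) over Euclidean momenta with $p^2=s$ gives
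$$b_{\rm vac}=\int_0^\infty s\,ds\sum_a\left[\frac{k_a^2}{(1-uk_a)^2}-k_a^2\right].$$
Negative $k_a$ contribute negatively and may be dropped. For positive $k_a$, the bracket equals $2\int_{1/k_a}^\infty[(w-u)^{-3}-w^{-3}]\,dw$.

We now use the Birman–Schwinger counting argument [16]. By Sylvester's law of inertia, the number of $k_a(s)$ above $1/w$ equals the number of eigenvalues of $wY-\mathcal M(1)$ above $s$. Performing the $s$ integral,
$$b_{\rm vac}\le\int_1^\infty D(w)^2\left[\frac1{(w-u)^3}-\frac1{w^3}\right]dw,\qquad D(w)=\big\|\big(wY-\mathcal M(1)\big)_+\big\|_2 .\tag{16}$$
Here $(\cdot)_+$ is the positive part and $\|\cdot\|_2$ is the Frobenius norm.

The function $D(w)$ is the distance from $wY-\mathcal M(1)$ to the convex cone of negative semidefinite matrices. It is therefore convex, with slope at most $\|Y\|_2\le2\pi$. Moreover, $D(1)=0$ because $A\ge0$.

To relate $D$ to $\zeta$, let $P$ project onto the positive eigenspace of $wY-\mathcal M(1)$, and set $\mu={\rm Tr}\,\mathcal M(1)P$. Equation (14) gives $W\ge2/(a+a')$. The Cauchy–Schwarz inequality, applied as in the quantum Cramér–Rao bound [17], then yields
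$$({\rm Tr}\,YP)^2\le\sum_{ij}\frac{2Y_{ij}^2}{M_i^2+M_j^2}\;\sum_{ij}\frac{M_i^2+M_j^2}2P_{ij}^2\le\zeta_0\,\mu .$$
The Frobenius norm of a positive matrix is at most its trace, so
$$D(w)\le w\sqrt{\zeta_0\mu}-\mu\le\zeta_0w^2/4 .$$
Set $\rho=2\pi/\zeta_0$. Using convexity below $w=2$ and the slope bound above $w=2\rho$, we obtain
$$\frac{D(w)}{\zeta_0}\le d_\rho(w)\equiv\begin{cases}w-1,&1\le w\le2,\\w^2/4,&2\le w\le2\rho,\\\rho(w-\rho),&w\ge2\rho.\end{cases}$$

Let $I(\rho)$ be the integral in Eq. (16) with $D$ replaced by $d_\rho$. Since $d_1(w)=w-1$, we have $I(1)=-\ln x$. Differentiating and setting $w=\rho t$,
$$\frac{dI}{d\rho}=2\rho\int_2^\infty(t-1)(t-2)\left[\frac1{(t-u/\rho)^3}-\frac1{t^3}\right]dt=\rho\sum_{n\ge1}\frac{n+4}{2n}\Big(\frac u{2\rho}\Big)^n .$$
We integrate in $\rho$, using $u^n\le u$ and $\sum_{n\ge3}(n+4)/[2^{n+1}n(n-2)]<0.2$. The result is
$$I(\rho)\le-\ln x+uJ,\qquad J=\tfrac54(\rho-1)+\tfrac38\ln\rho+0.2 .$$

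**The sum.** Adding Eq. (15),
$$\langle b\rangle\le\zeta_0^2L+\zeta_0^2J\left(1-\tfrac23x_c\right)+9.22\,\zeta_0/\xi^2 .\tag{17}$$
For $\xi\ge2$, take $\zeta_0=\zeta_*$. Then $\zeta_0^2J<11.61$, so $\langle b\rangle<\zeta_*^2L+15.48$. This contradicts Eq. (9).

For $\xi\ge1$, take $\zeta_0=0.92$. Then $\zeta_0^2J<6.95$, and the lower bound (9) exceeds the upper bound (17) by at least
$$-3.37-1.96\ln x_c+4.63\,x_c\ \ge\ -3.37+1.96\left(1+\ln\frac{4.63}{1.96}\right)>0.27 .$$
This is again a contradiction, and Theorem 2 follows. ∎

### 3.4 A benchmark that saturates the bound

Take one singlet with $A=0$, coupling $y\in(\zeta_*,2)$ and thermal mass $yT^2/3$. Let $\beta=y^2-\zeta_*^2>0$. At $T=0$, one has $32\pi^2V''=16\pi^2\lambda+\beta\ln x$ and $V'(1)=0$. The chord slope $C_T(x)=[V(x,T)-V(0,T)]/x$ then satisfies
$$64\pi^2C_0(x)=-2(16\pi^2\lambda-\beta)+x\left[16\pi^2\lambda+\beta\left(\ln x-\tfrac32\right)\right].$$
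This function has a unique minimum, which is negative, at
$$x_0=\exp\left(\tfrac12-16\pi^2\lambda/\beta\right)<\tfrac12 .$$

The thermal and daisy corrections to $V'$ vanish uniformly on $[0,2]$ as $T\to0$. We can therefore fix $0<T<\sqrt{x_0/2}/\xi_0$ so small that $C_T$ attains its minimum on $[0,2]$ only within $(x_0/2,2x_0)$, with a negative value $-\kappa$.

It remains to make this $T$ critical. Many weakly coupled singlets can shift the Higgs thermal mass with little other effect, a device used in studies of symmetry non-restoration [18]. Add $n$ singlets, each with $A=1$, coupling $c/n\ge0$ and thermal mass $cT^2/(3n)$. Their contribution to $V'$ is
$$c\,\tau+\mathcal O(1/n),\qquad\tau=\frac1{4\pi^2}\int_0^\infty\frac{k^2\,dk}{E\,(e^{E/T}-1)}>0,\qquad E^2=k^2+1,$$
uniformly for $x\in[0,2]$ and $c\in[0,2\kappa/\tau]$.

For large $n$, the minimum of $C_T$ on $[0,2]$ is thus negative at $c=0$ and positive at $c=2\kappa/\tau$. By continuity it vanishes at some intermediate $c$, and it is attained at some $x_c\in(x_0/2,2x_0)$. Then $V(x)\ge V(0)=V(x_c)$ on $[0,2]$.

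There is no deeper minimum at $x\ge2$. There the vacuum slope is at least $\lambda/2$, the thermal terms are increasing, and resummation lowers the slope by at most $\mathcal O(T^2)+\mathcal O(1/n)$.

The model therefore has degenerate global minima along the Higgs direction, with $\xi>\xi_0$. As $n\to\infty$, one has $\zeta\to y$ and ${\rm Tr}\,Y^2\to y^2$. Taking $y$ close to $\zeta_*$ proves Theorem 3. ∎

In this limit, the strongly coupled singlet has mass $M=\sqrt{\zeta_*}\,v\simeq319$ GeV, and its vacuum loop just cancels those of $t$, $W$ and $Z$. Restoring the Higgs momentum multiplies $\zeta_*/48\pi^2$ by
$$1+\frac{m_h^2}{5M^2}+\frac{3m_h^4}{70M^4}+\dots=1.032 .$$
Over the models of Theorem 1, therefore,
$$0.353\%<\inf z<0.366\% .\tag{18}$$

The limiting models have very large $n$ and very low $T_c$, where QCD effects would intervene. They establish optimality for the one-loop potential and are not proposed as realistic cosmologies.

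### 3.5 Variants

**Higgs and Goldstone loops.** Include these in the Parwani scheme, with resummed squared masses that are non-negative at the origin and with $M^2\to m_h^2$ in the logarithm of Eq. (2). They act as four species with $y=3\lambda,\lambda,\lambda,\lambda$. By Eq. (8), they lower the first bound in Eq. (9) by at most
$$12\lambda^2\left(L+\ln\frac{m_h^2}{a_B}-\frac12\right)+8\pi(1+\sqrt3)\lambda^{3/2}<0.2L+2.04 .$$
The last term of Eq. (12) is not needed in this scheme, since $R(A_k+y_kx+\Pi_k)\ge R(y_kx)$. The contradiction then persists for $\zeta_0=1.615$, giving $z>0.34\%$.

**Larger couplings.** If only $y_k\le4\pi$ is imposed, repeat Section 3.2 with $\zeta_0=1.3$ and $r_0=\zeta_0/4\pi$. One finds
$$\langle b\rangle\le1.3\max\{1.3L+5.2,\ 13.27-5.94\,x_c\}+0.63 .$$
This lies below the bound (9) for every $x_c\le1$, so $z>0.27\%$.

**Gauge non-singlets.** The proof of $\zeta>\zeta_*$ in Section 3.2 applies to any scalars with squared masses $A_k+y_k\varphi^2$. For electroweak multiplets, however, $\sigma_{Zh}$ also receives vertex and gauge boson self-energy corrections.

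Table 1 summarizes the results for singlets.

| Scenario | Couplings | $v_c/T_c$ | Reduction of $\sigma_{Zh}$ |
|---|---|---|---|
| Unmixed | $y_k\le2\pi$ | $\ge1$ | $>0.35\%$ |
| Unmixed, with Higgs and Goldstone loops | $y_k\le2\pi$ | $\ge1$ | $>0.34\%$ |
| Unmixed | $y_k\le4\pi$ | $\ge1$ | $>0.27\%$ |
| Mixed | ${\rm Tr}\,Y^2\le4\pi^2$ | $\ge2$ | $>0.35\%$ |
| Mixed | ${\rm Tr}\,Y^2\le4\pi^2$ | $\ge1$ | $>0.19\%$ |

*Table 1. Lower bounds for a loop-induced SFOEWPT with any number of singlets. The first and fourth entries are optimal in the sense of Eq. (18).*

## 4 Future Work

At one loop, adding unmixed singlets can reduce the 0.4% signal quoted in Ref. [2] only to about 0.35%. The projected FCC-ee precision on $\sigma_{Zh}$ is 0.31%, as quoted in Ref. [19], and is comparable to this floor. A precision of 0.17% would give at least $2\sigma$ sensitivity to every model covered by Theorem 1.

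Several questions remain. For mixed singlets with $1\le\xi<2$, we have not shown that 0.19% is optimal, and the true floor may again be 0.35%. Transitions in which a singlet acquires an expectation value lie outside our assumptions and can produce smaller signals [4].

The most important extension is to higher orders. The ratio $v_c/T_c$ is a gauge-dependent proxy for baryon number preservation [20], and two-loop and lattice studies find sizable corrections at large portal couplings [21]. Even evaluating $\zeta_*$ with a running top mass of 163 GeV changes the constant to 0.31%. The sum rule (7) does not rely on the loop expansion, so it offers a starting point for a corresponding bound at two loops.
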